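\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\td}{td}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Discrepancy and unlinking number]{The Diaconis--Graham discrepancy is twice the unlinking number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05A05; 05A15; 57K10}


\begin{abstract}
The total displacement of a permutation is at least its length plus its reflection length. Woo proved that equality holds exactly when the cycle diagram of the permutation represents an unlink, and Cornwell and McNew expressed the discrepancy in general through the Euler characteristic of the link. We show that the discrepancy is twice the unlinking number, and we find an optimal set of crossing changes in the cycle diagram itself. We then read the prime factors of the link from the permutation and show that the permutations of any fixed discrepancy are built from finitely many families. This gives algebraic generating functions for every discrepancy and every link type, and asymptotic formulas for every discrepancy and every knot type.
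\end{abstract}

\maketitle

\section{Introduction}

Let $w\in S_n$. Its {\bf length} $\ell(w)$ is its number of inversions. Its {\bf reflection length} is $\ell_T(w)=n-\cyc(w)$, where $\cyc(w)$ counts cycles, and its {\bf total displacement} is $\td(w)=\sum_i|w(i)-i|$. By an inequality of Diaconis and Graham~\cite{DG}, the {\bf discrepancy}
$$\delta(w)=\td(w)-\ell(w)-\ell_T(w)$$
is nonnegative. Permutations of discrepancy zero are called {\bf shallow}. They were described recursively by Hadjicostas and Monico~\cite{HM} and in terms of patterns by Berman and Tenner~\cite{BT}.

Cornwell and McNew~\cite{CM1} attached an oriented link $L_w$ to $w$. The {\bf cycle diagram} of $w$ has, for each $i$, an {\bf arc} going vertically from $(i,i)$ to $(i,w(i))$ and then horizontally to $(w(i),w(i))$. Vertical segments pass over horizontal ones, and a fixed point is drawn as a small circle. Figure~\ref{fig} gives an example.

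\begin{figure}[htbp]
\begin{tikzpicture}[scale=.5]
\draw[dotted] (.5,.5)--(5.5,5.5);
\foreach \a/\b in {1/3,2/4,3/5,4/1,5/2} {\draw (\a,\b)--(\b,\b);}
\foreach \a/\b in {2/3,3/4,4/2} {\fill[white] (\a,\b) circle (.2);}
\foreach \a/\b in {1/3,2/4,3/5,4/1,5/2} {\draw (\a,\a)--(\a,\b); \fill (\a,\b) circle (.1);}
\end{tikzpicture}
\caption{\label{fig}The cycle diagram of $34512$, a trefoil}
\end{figure}

Woo~\cite{Woo} proved that $w$ is shallow if and only if $L_w$ is an unlink. Cornwell and McNew~\cite{CM2} extended this to the formula $\delta(w)=\cyc(w)-\chi(L_w)$, where $\chi$ is the largest Euler characteristic of a Seifert surface. They also showed that $L_w$ is nonsplit exactly when $w$ stabilizes no proper nonempty interval.

Our main theorem says that the discrepancy measures the distance from $L_w$ to the unlink. The {\bf unlinking number} $u(L)$ is the least number of crossing changes, over all diagrams of $L$, that turn $L$ into an unlink.

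\begin{thm}\label{thm:main}
For every permutation $w$,
$$\td(w)-\ell(w)-\ell_T(w)=2u(L_w).$$
Moreover, an unlink is obtained by changing $u(L_w)$ explicitly given crossings of the cycle diagram.
\end{thm}

For $w=34512$ the left side is $12-6-4=2$, and the trefoil has unlinking number $1$. Woo's theorem is the case in which one side vanishes.

We next describe the permutations of each discrepancy. A link is {\bf prime} if it is nonsplit, is not the unknot, and is not a connected sum of two links other than the unknot. For $I\subseteq[1,n]$, let $\kappa(I)$ be the number of $i\in I$ with $w(i)\notin I$. Call $w$ {\bf irreducible} if $n\geq4$ and $\kappa(I)\geq2$ for every interval $I$ with $2\leq|I|\leq n-2$. We will see that all permutations are assembled from irreducible ones and ones of size at most $3$, by operations that act on links as connected sum and split union.

\begin{thm}\label{thm:structure}
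A permutation $w\in S_n$ is irreducible if and only if $L_w$ is prime and no $i$ satisfies $w(i)\equiv i\pm1\pmod n$. The irreducible permutations of any fixed discrepancy are obtained from finitely many of them by the stretching operation of Section~\ref{sec:structure}, which preserves the link.
\end{thm}

Let $a_{n,k}$ be the number of $w\in S_n$ with $\delta(w)=2k$, and let $G_k(x)=\sum_{n\geq0}a_{n,k}x^n$. It is known from~\cite{CM1,Woo} that $G=G_0$ is a root of $x^2G^3+(x^2-3x+1)G^2+(3x-2)G+1$. The field it generates contains all the other series.

\begin{thm}\label{thm:count}
For every $k$, the series $G_k$ is a rational function of $x$ and $G$. There is a constant $\lambda\approx1.509$ such that, for fixed $k$ and $n\to\infty$,
$$a_{n,k}\sim\frac{(\lambda n)^k}{k!}\,a_{n,0}.$$
\end{thm}

Cornwell and McNew~\cite[Section 1]{CM1} asked how many permutations give a prescribed link, and they answered this for unlinks. Let $b_n(L)$ be the number of $w\in S_n$ with $L_w=L$. For the unknot $O$, they found that $\sum_{n\geq2}b_n(O)x^{n-1}$ is the Schr\"oder series
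$$R(x)=\tfrac12\left(1-x-\sqrt{1-6x+x^2}\right).$$

\begin{thm}\label{thm:links}
For every link $L$, the series $\sum_nb_n(L)x^n$ is a rational function of $R(x)$. Suppose a knot $K$ is the link of some permutation and has distinct prime factors $K_1,\ldots,K_j$ with multiplicities $m_1,\ldots,m_j$. Then
$$b_n(K)\sim b_n(O)\prod_{i=1}^j\frac{(\lambda_{K_i}n)^{m_i}}{m_i!},$$
where $\lambda_{K_i}>0$ depends only on $K_i$. For the trefoil this constant is $4-3/\sqrt2$.
\end{thm}

Thus each prime factor contributes one power of $n$. The same law was conjectured for knotted lattice polygons by Orlandini, Tesi, Janse van Rensburg, and Whittington~\cite{OTJW}.

The inequality $\delta(w)\leq2u(L_w)$ comes from the computation behind the formula of Cornwell and McNew together with a theorem of Rudolph~\cite{Ru}. The opposite inequality needs more than the fact that all crossings have the same sign. Kegel, Lewark, Manikandan, Misev, Mousseau, and Silvero~\cite{KLM} show that a positive braid diagram of a knot of genus $g$ can be unknotted by changing $g$ of its crossings, but that this fails for some positive diagrams, even of fibered knots. We use ascending diagrams, a classical device applied to braids by Boileau and Weber~\cite{BW}, and we count the changes by a discrete form of Whitney's formula for the rotation number. The resulting expression for $\delta(w)/2$ is closely related to the pattern counts in~\cite{BT}.

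Our decomposition of permutations is modeled on the substitution decomposition of Albert and Atkinson~\cite{AA}. It is also a counterpart of the decomposition of positroids into $2$-sums studied by Quail and Rombach~\cite{QR}. For links attached to positroids, see Galashin and Lam~\cite{GL}.

Section~\ref{sec:diagrams} collects facts about cycle diagrams, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure} and the two counting theorems in Section~\ref{sec:gf}.

\section{Crossings and Seifert circles}\label{sec:diagrams}

We refer to the arc starting at $(i,i)$ as arc $i$. It is {\bf upper} if $w(i)>i$ and {\bf lower} if $w(i)<i$. The crossings of the diagram correspond to the pairs $(a,b)$ with
$$a<b<w(a)<w(b)\qquad\text{or}\qquad a>b>w(a)>w(b).$$
In both cases arc $b$ passes over arc $a$ at the point $(b,w(a))$, and the crossing is negative. Let $c(w)$ be the number of crossings.

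An index $i$ is a {\bf valley} if it is smaller than both $w^{-1}(i)$ and $w(i)$, and a {\bf peak} if it is larger than both. It is a {\bf double ascent} if $w^{-1}(i)<i<w(i)$ and a {\bf double descent} if $w^{-1}(i)>i>w(i)$. There are as many peaks as valleys. Let $s(w)$ be the number of valleys plus the number of fixed points.

The next lemma and the description of Seifert circles after it are essentially due to Cornwell and McNew~\cite{CM1,CM2}. We include the arguments.

\begin{lemma}\label{lem:delta}
We have $\delta(w)=c(w)-s(w)+\cyc(w)$.
\end{lemma}

\begin{proof}
Put $\epsilon(i)=1$ if $w(i)>i$ and $\epsilon(i)=-1$ otherwise. The difference $w(i)-i$ is the number of inversions $(i,j)$ minus the number of inversions $(j,i)$. Hence $\td(w)$ is the sum of $\epsilon(i)-\epsilon(j)$ over all inversions $(i,j)$. Each term is $0$ or $2$, so exactly $\ell(w)-\td(w)/2$ inversions have $\epsilon(i)=\epsilon(j)$.

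We also have $\td(w)/2=\sum_jh(j)$, where
$$h(j)=\#\{i: i\leq j<w(i)\}=\#\{i: i>j\geq w(i)\}.$$
If $\epsilon(j)=1$, the first set consists of $j$, the $i$ for which $(i,j)$ is a crossing, and the $i$ with $\epsilon(i)=1$ for which $(i,j)$ is an inversion. If $\epsilon(j)=-1$, the second set consists of $w^{-1}(j)$ when $j$ is a double descent, the $i$ for which $(i,j)$ is a crossing, and the $i$ with $\epsilon(i)=-1$ for which $(j,i)$ is an inversion. Summing over $j$ gives
$$\td(w)/2=(n-s(w))+c(w)+(\ell(w)-\td(w)/2),$$
which is the claim.
\end{proof}

From now on we turn the picture so that the diagonal is a horizontal axis, with index $i$ at abscissa $i$. Upper arcs run rightward above the axis and lower arcs run leftward below it. A {\bf Seifert circle} is a closed curve obtained by following the orientation and switching strands at every crossing. We regard these circles as subsets of the diagram, so that two of them touch at each crossing.

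Each fixed point is a Seifert circle; set these aside. At a generic abscissa there are equally many upper and lower strands, and we number each kind from the outside in. Switching at crossings preserves these numbers. A valley starts a new innermost pair of strands, and a peak ends the innermost pair. So each Seifert circle goes from a valley $p$ to a peak $q$ along the graph of a nonnegative function and returns along the graph of a nonpositive function. We call $[p,q]$ its {\bf span}. In particular, there are $s(w)$ Seifert circles in all.

Two spans are disjoint or strictly nested, and nested spans belong to nested circles. The smallest circle enclosing a circle $B$, if there is one, is the {\bf parent} of $B$, and $B$ is its {\bf child}. Every crossing is a point where a circle touches its parent.

We need two results from knot theory. Both are stated in the sources for positive diagrams and pass to negative diagrams by taking mirror images.

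\begin{thm}[Rudolph {\cite[Corollary 1]{Ru}}]\label{thm:rudolph}
Suppose $L$ has a diagram with $s$ Seifert circles and $c$ crossings, all of the same sign. Every smooth oriented surface in the $4$-ball with boundary $L$ and no closed components has Euler characteristic at most $s-c$.
\end{thm}

\begin{thm}[Ozawa {\cite[Theorems 1.3 and 1.4]{Oz}}]\label{thm:ozawa}
Suppose a nontrivial link $L$ has a connected diagram whose crossings all have the same sign. If no simple closed curve meeting the diagram transversally in two points has crossings on both sides, then $L$ is prime.
\end{thm}

We also use the uniqueness of the nonsplit pieces of a link and of their prime factors~\cite{Ha}.

\section{Proof of Main Theorem}\label{sec:main}

We prove the two inequalities separately. Write $w$ in cycle notation, starting each cycle at its smallest entry and listing the cycles in any fixed order. Call a crossing $(a,b)$ {\bf bad} if $b$ is written before $a$.

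\begin{proposition}\label{prop:upper}
There are exactly $\delta(w)/2$ bad crossings, and changing them produces an unlink.
\end{proposition}

\begin{proof}
Traverse the arcs in the order given by the cycle notation. The bad crossings are those first met on the overstrand. After they are changed, every crossing is first met on the understrand, and such an ascending diagram represents an unlink.

To count them, fix a cycle $(x_0\,x_1\cdots x_{m-1})$ with $m\geq2$, and put $x_m=x_0$. Say that an arc covers the indices strictly between its ends. When the traversal reaches $x_t$, let $U_t$ and $V_t$ be the numbers of upper and lower arcs already traversed that cover $x_t$. Completed cycles contribute equally to $U_t$ and $V_t$. For $0<t<m$, the path from $x_0$ to $x_{t-1}$ starts to the left of $x_t$ and does not visit it. Therefore
$$U_t-V_t=\begin{cases}1&\text{if }x_{t-1}>x_t,\\0&\text{if }x_{t-1}<x_t.\end{cases}$$
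No arc of the cycle covers $x_0$, so $U_0=V_0=U_m=V_m$.

Suppose arc $x_t$ is upper. An earlier upper arc makes a bad crossing with it exactly when it covers $x_{t+1}$ but not $x_t$. It makes a crossing that is not bad exactly when it covers $x_t$ but not $x_{t+1}$. Give bad crossings weight $1$ and the others weight $-1$. Then the crossings of arc $x_t$ with earlier arcs have total weight $U_{t+1}-U_t$. For a lower arc the total is likewise $V_{t+1}-V_t$.

Add these totals around the cycle. The terms at $x_0$, at double ascents, and at double descents cancel. A peak contributes $U_t-V_t=0$, and each valley other than $x_0$ contributes $V_t-U_t=-1$. Summing over all cycles, the crossings have total weight $\cyc(w)-s(w)$. So the number of bad crossings is $(c(w)+\cyc(w)-s(w))/2$, and Lemma~\ref{lem:delta} finishes the proof.
\end{proof}

\begin{example}
Let $w=4567123=(1\,4\,7\,3\,6\,2\,5)$, so $\delta(w)=24-12-6=6$. There are eight crossings, and the bad ones are $(2,3)$, $(2,4)$, and $(3,4)$.
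\end{example}

\begin{proposition}\label{prop:lower}
We have $2u(L_w)\geq\delta(w)$.
\end{proposition}

\begin{proof}
A crossing change can be realized by two oriented band moves. Perform these moves for a shortest unlinking sequence and cap off the resulting unlink with discs. This gives a smooth oriented surface in the $4$-ball with boundary $L_w$, no closed components, and Euler characteristic $\cyc(w)-2u(L_w)$. By Theorem~\ref{thm:rudolph} this number is at most $s(w)-c(w)$. Now apply Lemma~\ref{lem:delta}.
\end{proof}

Together the two propositions prove Theorem~\ref{thm:main}.

\section{Characterization of irreducible permutations}\label{sec:structure}

Call $w$ {\bf connected} if it stabilizes no proper nonempty interval. Irreducible permutations are connected, since a fixed point would lie in a two-element interval with $\kappa\leq1$.

A {\bf rotation} of $w$ is a conjugate by a power of $(1\,2\cdots n)$. It permutes the rows and columns of the grid cyclically, which preserves the link and its components~\cite{Cr}. By Theorem~\ref{thm:main}, it also preserves $\delta$. The number of arcs with exactly one end in $I$ is $2\kappa(I)$, so $I$ and its complement $I^c$ have the same $\kappa$. We may therefore allow cyclic intervals in the definitions of connected and irreducible, and both properties are invariant under rotation.

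Let $I$ be a cyclic interval with $\kappa(I)=1$. Collapse $I^c$ to a single point and discard the arcs within $I^c$. Numbering $I$ in order and the new point last gives a permutation $w_I\in S_{|I|+1}$.

\begin{lemma}\label{lem:sum}
The link $L_w$ is the connected sum of $L_{w_I}$ and $L_{w_{I^c}}$ along the components through the new points, and $\delta(w)=\delta(w_I)+\delta(w_{I^c})$. Also, $w$ is connected if and only if $w_I$ and $w_{I^c}$ are.
\end{lemma}

\begin{proof}
Rotate $w$ so that $I=[1,m]$, and rotate $w_{I^c}$ so that its new point comes first. The line at abscissa $m+\frac12$ meets the diagram of $w$ in two points. Closing up the two sides gives the diagrams of the two smaller permutations. The crossing numbers add, while $s$ and $\cyc$ each add with a loss of one. This proves the first sentence.

If $w_I$ stabilizes a proper nonempty cyclic interval, then that interval or its complement avoids the new point and is stabilized by $w$. The same holds for $w_{I^c}$. Conversely, let $w$ stabilize a proper nonempty cyclic interval $J$. Exactly one cycle meets both $I$ and $I^c$, and after replacing $J$ by $J^c$ if necessary, $J$ avoids this cycle. Then $J\cap I$ and $J\cap I^c$ are intervals stabilized by $w_I$ and $w_{I^c}$ respectively, and one of them is nonempty.
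\end{proof}

Collapsing can be reversed. Let $v\in S_{r+1}$ and $w_1,\ldots,w_r$ be connected and of size at least $2$. There is a unique permutation $w=v[w_1,\ldots,w_r]$, of size $n$ say, for which $[1,n-1]$ is a union of consecutive intervals $I_1,\ldots,I_r$ with $\kappa(I_j)=1$ and $w_{I_j}=w_j$, and collapsing every $I_j$ gives $v$. By Lemma~\ref{lem:sum}, $w$ is connected and $L_w$ is a connected sum of $L_v$ and the $L_{w_j}$.

\begin{lemma}\label{lem:decomp}
A connected $w\in S_n$ with $n\geq3$ has exactly one expression of the following kinds:
\begin{itemize}
\item[(a)] $w=v[w_1,w_2]$, where $v\in\{231,312\}$ and $w_1$ is not of the form $v[w',w'']$ for the same $v$;
\item[(b)] $w=v[w_1,\ldots,w_r]$, where $v$ is irreducible.
\end{itemize}
\end{lemma}

\begin{proof}
Call an interval $I\subseteq[1,n-1]$ a block if $\kappa(I)=1$, and a proper block if also $I\neq[1,n-1]$. As for the cut function of any graph, both $\kappa(I\cap J)+\kappa(I\cup J)$ and $\kappa(I\setminus J)+\kappa(J\setminus I)$ are at most $\kappa(I)+\kappa(J)$. Since $w$ is connected, it follows that if two blocks meet and neither contains the other, then their union, intersection, and differences are blocks.

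Suppose $[1,n-1]$ can be cut into a block $I$ followed by a block $J$. Then $w=v[w_I,w_J]$, where $v=231$ if $w(n)<w^{-1}(n)$ and $v=312$ otherwise. Thus $v$ does not depend on the cut. Say $v=231$, the other case being symmetric. If $(I',J')$ is a cut with $I'\subsetneq I$, then $I''=I\cap J'$ is a block and $w(n)\in I'$, so $w_I=v[w_{I'},w_{I''}]$. Conversely, if $w_I$ has this form, the arcs between the parts run $n\to I'\to I''\to J\to n$, so $(I',I''\cup J)$ is a cut. Hence exactly one cut satisfies (a), namely the one with $I$ shortest.

Suppose there is no such cut. Then the maximal proper blocks are disjoint, because two that met would have union $[1,n-1]$ and would yield a cut. They cover $[1,n-1]$, and there are at least three of them. Collapsing them gives a permutation $v$ that is irreducible by their maximality. So $w$ has an expression (b).

Finally, take any expression (b), with intervals $I_1,\ldots,I_r$. Suppose a proper block $J$ meets more than one of them. The union of those it meets is a block, so by irreducibility it meets all of them. It fails to contain $I_1$ or $I_r$, say $I_1$. Then $(J\cup I_r)\setminus I_1=I_2\cup\cdots\cup I_r$ is a block, contradicting irreducibility. So every proper block lies in some $I_j$. This shows that (b) is unique and, since $r\geq3$, that it excludes (a).
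\end{proof}

The permutations $21$, $231$, and $312$ give the unknot. The next proposition shows that the irreducible permutations met in iterating Lemma~\ref{lem:decomp} give exactly the prime factors of $L_w$.

\begin{proposition}\label{prop:prime}
Let $w$ be irreducible. Then exactly one Seifert circle has no parent, and every other one touches its parent at least twice. Furthermore, $2\leq s(w)\leq\delta(w)+1$, $c(w)\leq2\delta(w)$, and $L_w$ is prime.
\end{proposition}

\begin{proof}
The span of a circle with no parent is stabilized by $w$, so it is $[1,n]$. Suppose a circle with span $[p,q]$ touches its parent at most once. Then at most two strands leave the closed disc it bounds, so $\kappa([p,q])\leq1$. The two ends of the parent lie outside $[p,q]$, so this contradicts irreducibility.

Hence the diagram is connected and $c(w)\geq2(s(w)-1)$. The upper bounds on $s(w)$ and $c(w)$ now follow from Lemma~\ref{lem:delta}. The index $2$ is a valley, since otherwise an arc joins it to $1$ and $\kappa(\{1,2\})\leq1$. So $s(w)\geq2$ and $\delta(w)>0$, and $L_w$ is nontrivial by Theorem~\ref{thm:main}.

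By Theorem~\ref{thm:ozawa}, it remains to rule out a simple closed curve $\gamma$ that meets the diagram in two points and has crossings on both sides. Every Seifert circle meets $\gamma$ an even number of times. So both points lie on one circle $A$, and each other circle lies on one side of $\gamma$. Each side contains a circle other than $A$ and hence, by connectedness, a circle touching $A$.

Choose a side that does not contain the parent of $A$, and let $\alpha_0$ be the part of $A$ on that side. The circles touching $\alpha_0$ are children of $A$. For each of them consider the smallest subpath of $\alpha_0$ containing its points of contact with $A$, and choose a child $B$ whose subpath $\alpha$ is minimal. Children of $A$ are disjoint and lie inside $A$, so their points of contact do not interleave along $A$. By minimality, the only crossings on $\alpha$ are therefore the points of $A\cap B$.

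The open path $\beta=A\setminus\alpha$ runs from one point of $A\cap B$ to the next. Let $\beta'$ be the path in $B$ with the same initial and final points. The circles $A$ and $B$ each visit, in order, their left end, the upper points of $A\cap B$ from left to right, their right end, and the lower points of $A\cap B$ from right to left. Consequently $\alpha\cup\beta'$ is a simple closed curve made of an upper and a lower graph over an interval $I$. The closed disc $\Delta$ that it bounds contains $B$, misses $\beta$, and meets the axis in $I$.

All crossings in the interior of $\beta'$ are contacts with children of $B$, and all crossings on $\alpha$ are contacts of $A$ with $B$. So the only strands leaving $\Delta$ are the two ends of $\beta$, and $\kappa(I)\leq1$. Now take a circle touching $A$ on the other side of $\gamma$. It meets $\beta$ and misses $\alpha\cup\beta'$, so it lies outside $\Delta$. Its two ends are outside $I$, while the two ends of $B$ are in $I$. This contradicts irreducibility.
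\end{proof}

Call arc $i$ {\bf short} if $w(i)\equiv i\pm1\pmod n$.

\begin{proposition}\label{prop:char}
A permutation is irreducible if and only if its link is prime and it has no short arc.
\end{proposition}

\begin{proof}
The ends of a short arc form a cyclic interval with $\kappa\leq1$. With Proposition~\ref{prop:prime}, this proves one direction.

Suppose $L_w$ is prime and $w$ is not irreducible. A stabilized interval would split $L_w$, so $w$ is connected, and $n\geq4$ because $L_w$ is not the unknot. Thus some interval $I$ with $2\leq|I|\leq n-2$ has $\kappa(I)=1$. By Lemma~\ref{lem:sum}, one of $w_I$ and $w_{I^c}$ gives the unknot. Choose a minimal cyclic interval $J$ with $|J|\geq2$ and $\kappa(J)=1$ such that $w_J$ gives the unknot. By Proposition~\ref{prop:prime}, $w_J$ falls under case (a) of Lemma~\ref{lem:decomp}. Its two blocks give unknots, so they are single points by minimality. The arc between them is short.
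\end{proof}

There are infinitely many irreducible permutations even of discrepancy $2$, for the following reason. Call $g$ a {\bf rung} of $w$ if an arc joins $g-1$ and $g+1$, an arc joins $g$ and $g+2$, and one of these arcs is upper and the other lower. A {\bf ladder} is a maximal set of two or more consecutive rungs. If $g-1$ and $g$ are both rungs, then $g$ is joined to $g-2$ and $g+2$. So along a ladder, double ascents and double descents alternate.

To {\bf stretch} a ladder of an irreducible permutation, choose one of its rungs $g$ and insert two new indices between $g$ and $g+1$. Subdivide the arc joining $g-1$ and $g+1$ at the first new index, and subdivide the arc joining $g$ and $g+2$ at the second. The ladder gains two rungs and the other ladders are only shifted. Adjacent rungs give the same result, so the choice of $g$ does not matter. Call an irreducible permutation {\bf basic} if each of its ladders has two or three rungs.

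\begin{proposition}\label{prop:finite}
Stretching preserves irreducibility and preserves the link, component by component. Every irreducible permutation arises from a unique basic one by stretching each ladder a uniquely determined number of times. A basic $w\in S_n$ has $n\leq160\,\delta(w)+33$.
\end{proposition}

\begin{proof}
One new index meets only upper arcs and the other only lower arcs. Exchanging their positions therefore changes the diagram by a planar isotopy. After the exchange, each new index is joined by an arc to its old neighbor. Collapsing these two pairs recovers the original permutation, and by Lemma~\ref{lem:sum} it removes only unknotted summands. So the link is preserved.

A ladder with at least four rungs can be shortened by the inverse operation. Neither operation creates a short arc. Indeed, in the smaller permutation one of $g$ and $g+1$ has two arcs of length $2$, so no arc joins $g$ and $g+1$. Any other arc of length $1$, or any arc joining the first and last indices, is present in both permutations or in neither. By Proposition~\ref{prop:char}, both operations preserve irreducibility. Shortening every ladder to two or three rungs proves the second statement.

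Call an index special if it is a valley, a peak, or an end of an arc that has a crossing. By Proposition~\ref{prop:prime} there are at most $2s(w)+4c(w)\leq10\delta(w)+2$ special indices, and they include $1$ and $n$. Let $i<j$ be nonspecial double ascents with only double descents between them. Then $w(i)=j$, since otherwise $w^{-1}(j)<i<j<w(i)$ gives a crossing. As there are no short arcs, $j\neq i+1$. The same reasoning applies to double descents. So if $g-1,g,g+1,g+2$ are nonspecial indices, their types alternate and $g$ is a rung.

Thus at most $40\delta(w)+8$ elements of $[1,n-1]$ are not rungs. When $w$ is basic, every run of rungs has length at most three and is followed by such an element. Hence $n-1\leq4(40\delta(w)+8)$.
\end{proof}

Propositions~\ref{prop:char} and~\ref{prop:finite} prove Theorem~\ref{thm:structure}.

\begin{example}
The permutation $(1\,3\,5)(6\,4\,2)$ is basic, with the single ladder $\{2,3,4\}$. Stretching gives $(1\,3\,5\,7)(8\,6\,4\,2)$, and so on. All of these give the Hopf link.
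\end{example}

\section{Generating functions}\label{sec:gf}

For a prime link $K$, let $P_K(z)$ be the sum of $z^{n-1}$ over all $n$ and all irreducible $w\in S_n$ with $L_w=K$. A basic permutation in $S_n$ with $r$ ladders accounts for $z^{n-1}/(1-z^2)^r$. By Proposition~\ref{prop:finite}, $P_K$ is a finite sum of such terms, so it is rational and analytic for $|z|<1$. Moreover, only finitely many $K$ of each unlinking number have $P_K\neq0$. We first work out unlinking number $1$.

\begin{proposition}\label{prop:one}
The irreducible permutations of discrepancy $2$ give the negative Hopf link $H$ or the negative trefoil $T$, and
$$P_H(z)=\frac{z^3(1+z^2)}{1-z^2},\qquad P_T(z)=\frac{2z^4(1+z^2-z^3)}{(1-z)^3}.$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:delta} and Proposition~\ref{prop:prime}, the triple $(\cyc,s,c)$ is $(2,2,2)$, $(1,2,3)$, or $(1,3,4)$. Since there are no short arcs, $1$ and $2$ are valleys and $n-1$ and $n$ are peaks.

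Read the indices from left to right. A permutation is determined by the types of its indices together with a choice, at each right end of an upper or lower arc, of which open arc on that side ends there. Call this choice a closing. The chosen arc crosses the open arcs on its side that were opened after it, so the closing makes no crossing exactly when the newest arc is chosen. Call a closing at $i$ forced if an arc on the same side was opened at $i-1$. There is no arc of length $1$ exactly when every forced closing makes a crossing. No arc joins $1$ and $n$ exactly when the outermost circle has a crossing on each side of the axis. By Proposition~\ref{prop:char}, we must count the permutations with prime link that satisfy these two conditions.

Let $s=2$. The diagram is a closed $2$-braid, giving $H$ if $c=2$ and $T$ if $c=3$. The types of $3,\ldots,n-2$ form a word of length $m=n-4$ in two letters. We choose $c$ of the $m+2$ closings before $n$ to make a crossing. The forced ones are at the first letter, at each letter that repeats its predecessor, and at $n-1$ on the side of the last letter (on both sides if $m=0$). For $c=2$ the word must be alternating of even length, which gives $P_H$. For $c=3$ we need $m\geq1$. Alternating words contribute $2m$ if $m$ is even and $m+1$ if $m$ is odd. Words with one repetition contribute $m-2$ if $m$ is even and $2(m-1)$ if $m$ is odd. With weight $z^n$, the total is
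\begin{equation}\label{eq:s2}
\frac{2z^5(1+z+z^2)}{(1-z)^2(1+z)}.
\end{equation}

Let $s=3$. The three circles must be nested, with the two outer crossings and the two inner crossings alternating along the middle circle. Otherwise the link is a sum of two Hopf links and has three components. Every such diagram is the closure of the braid $(\sigma_1\sigma_2)^{-2}$ and gives $T$. Let $[p,q]$ be the innermost span, and let $W_1,W_2,W_3$ be the words strictly between consecutive terms of $2,p,q,n-1$. A closing in $W_1$, in $W_3$, or at $n-1$ can make only an outer crossing. A closing in $W_2$ or at $q$ can make an inner crossing, or an outer crossing followed by an inner one.

Each side of the axis has exactly one outer crossing. At least two closings in $W_2$ or at $q$ are forced, so $W_2$ alternates and these two closings make the inner crossings. A nonempty $W_1$ forces the closing at its first letter, and a nonempty $W_3$ forces a closing at $n-1$ on the side of its last letter.

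If $W_2$ has odd length, the inner crossings are on the same side. The outer crossing on that side lies between them, so it is made at $q$. The remaining outer crossing arises in one of two ways. Either $W_3$ is empty and $W_1$ is nonempty and alternating with prescribed first letter, or $W_1$ is empty and $W_3$ is empty or alternating with prescribed last letter.

If $W_2$ has even length, the inner crossings are on opposite sides. On one side, which we may choose, the outer crossing follows the inner one. It is made at $n-1$, and $W_3$ is empty or alternating with prescribed last letter. On the other side the outer crossing comes first. Either it is made at the prescribed first letter of an alternating $W_1$, or $W_1$ is empty and it is made by the same closing as the inner crossing. The total for $s=3$ is therefore
\begin{equation}\label{eq:s3}
z^6\left(\frac{2z}{1-z^2}\cdot\frac{1+z}{1-z}+\frac{1+z^2}{1-z^2}\cdot\frac{2}{(1-z)^2}\right).
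\end{equation}
Adding \eqref{eq:s2} and \eqref{eq:s3} and dividing by $z$ gives $P_T$.
\end{proof}

Next we count connected permutations. Take a variable $y_K$ for each prime link, and put $P=\sum_Ky_KP_K$. Let $N$ be the sum, over connected $w\in S_n$ with $n\geq2$, of $x^{n-1}$ times the product of $y_K$ over the prime factors of $L_w$. For each choice of $v$ in Lemma~\ref{lem:decomp}(a), the corresponding part $N'$ of $N$ satisfies $N'=(N-N')N$. Hence $N=x+2N^2/(1+N)+P(N)$, or
\begin{equation}\label{eq:master}
f(N)=x+P(N),\qquad\text{where }f(t)=\frac{t(1-t)}{1+t}.
\end{equation}
The compositional inverse of $f$ is $R$. So $X=f(N)$ satisfies $X=x+P(R(X))$, and Lagrange's reversion formula for $N=R(X)$ gives
\begin{equation}\label{eq:lagrange}
N=R+\sum_{r\geq1}\frac1{r!}\,\frac{d^{r-1}}{dx^{r-1}}\bigl(P(R)^rR'\bigr).
\end{equation}
The field $\Q(R)$ contains $x=f(R)$ and is closed under $d/dx$, because $R'=1/f'(R)$.

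An arbitrary permutation consists, in a unique way, of a noncrossing partition of $[1,n]$ and a connected permutation of each part~\cite{Ca,ARW}. The diagrams of the parts are disjoint. So $\delta$ is additive over the parts, and by~\cite{CM2} their links are the nonsplit pieces of $L_w$. Give permutations any weight that is multiplicative over the parts. Let $F(x)$ count all permutations by size and weight, and let $C(z)$ be $1$ plus the corresponding series for connected permutations. Removing the part containing $1$ and applying Lagrange inversion gives the standard identities
\begin{equation}\label{eq:nc}
F=C(xF),\qquad [x^n]F=\frac1{n+1}[z^n]C(z)^{n+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Use the weight $y^{\delta(w)/2}$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:sum}, this amounts to setting $y_K=y^{u(K)}$. Then $F=\sum_kG_ky^k$ and $C=1+z+zN(z)=\sum_kC_k(z)y^k$. By \eqref{eq:lagrange} and Proposition~\ref{prop:one},
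$$C_0=1+z+zR,\qquad C_1=zR'\cdot\bigl(P_H(R)+P_T(R)\bigr),$$
and every $C_k$ lies in $\Q(R)$. The series $R$ has radius of convergence $3-2\sqrt2$, where it takes the value $\sqrt2-1<1$. So every $C_k$ converges for $|z|<3-2\sqrt2$.

The equation $G=C_0(xG)$ shows that $\sigma=R(xG)$ equals $(G-1)/(xG)-1$. Hence all derivatives of all the $C_j$, evaluated at $xG$, lie in $\Q(x,G)$. For $k\geq1$, the coefficient of $y^k$ in $F=C(xF)$ expresses $(1-xC_0'(xG))G_k$ as a polynomial in these values, $x$, and $G_1,\ldots,G_{k-1}$. By induction, $G_k\in\Q(x,G)$.

For the asymptotics, put $B_j=[y^k](C-C_0)^j$, so that $B_k=C_1^k$. By \eqref{eq:nc},
$$a_{n,k}=\frac1{n+1}\sum_{j=0}^k\binom{n+1}{j}[z^n]B_jC_0^{n+1-j}.$$
The function $z^2R'(z)$ increases from $0$ to $\infty$ on $(0,3-2\sqrt2)$. Let $\zeta$ be the point where it equals $1$, which is equivalent to $\zeta C_0'(\zeta)=C_0(\zeta)$. Then $C_0(\zeta z)/C_0(\zeta)$ generates an aperiodic probability distribution with mean $1$ and finite variance $\nu>0$. Each nonzero $B_j$ has nonnegative coefficients and converges at $\zeta$. The local limit theorem and dominated convergence therefore give
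$$[z^n]B_jC_0^{n+1-j}\sim\frac{B_j(\zeta)\,C_0(\zeta)^{n+1-j}}{\zeta^n\sqrt{2\pi\nu n}}.$$
The term $j=k$ dominates the sum. Dividing by the case $k=0$ proves the theorem with $\lambda=C_1(\zeta)/C_0(\zeta)$.

Explicitly, $\tau=R(\zeta)\approx0.39392$ is the positive root of $t^4-2t^3+2t^2+2t-1$, and
\[\lambda=\frac{P_H(\tau)+P_T(\tau)}{f(\tau)(1+\tau-\tau^2)}\approx1.509.\qedhere\]
\end{proof}

\begin{example}
For $k=1$ the proof gives
$$G_1=\frac{xG^2\bigl(P_H(\sigma)+P_T(\sigma)\bigr)}{f'(\sigma)-x^2G^2}=x^4+17x^5+197x^6+\cdots.$$
The first two coefficients account for all the permutations in $S_4$ and $S_5$ other than the $23$ and $103$ shallow ones.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
We begin with knots. Let $r=m_1+\cdots+m_j\geq1$, and let $Q$ be an antiderivative of $\prod_iP_{K_i}^{m_i}$. An $n$-cycle is connected and a knot is determined by its prime factors, so \eqref{eq:lagrange} gives
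$$\sum_nb_n(K)x^{n-1}=\frac1{m_1!\cdots m_j!}\,\frac{d^r}{dx^r}Q(R(x)).$$
Since $K$ occurs, each $P_{K_i}$ is nonzero. The function $Q$ is analytic in the unit disc. On its closed disc of convergence, $R$ satisfies $|R|\leq\sqrt2-1$ and has a single singularity, of square root type. Singularity analysis~\cite[Chapter VI]{FS} gives $[x^m]Q(R)\sim Q'(\sqrt2-1)[x^m]R$ and $[x^{m+r}]R\sim(3+2\sqrt2)^r[x^m]R$. This proves the asymptotic formula with
$$\lambda_{K_i}=(3+2\sqrt2)\,P_{K_i}(\sqrt2-1).$$
Proposition~\ref{prop:one} gives $\lambda_T=4-3/\sqrt2$.

For links we must record which components are summed. A marked link is a nonsplit link with a distinguished component. Marked links form a commutative monoid under connected sum along these components, and only finitely many have a given list of prime factors. Mark $L_w$ at the component through $n$. Let $N_M$ be the sum of $x^{n-1}$ over connected $w$ with $n\geq2$ and marked link $M$, and form $\mathbf N=\sum_MN_M[M]$ in the completed monoid algebra. The derivation of \eqref{eq:master} gives
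$$f(\mathbf N)=x+\sum_ME_M[M],$$
where $E_M$ is the part of $N_M$ coming from Lemma~\ref{lem:decomp}(b). We have $N_O=R$, and we show $N_M\in\Q(R)$ by induction on the number of prime factors.

A permutation counted by $E_M$ is obtained by substituting into a stretch of one of finitely many basic permutations $v$. Let $v$ have $\mu$ cycles. Let $\Phi_v(z_1,\ldots,z_\mu)$ count its stretches, with $z_a$ recording the indices in the $a$-th cycle and the last index omitted. This series is a monomial divided by one factor $1-z_az_b$ for each ladder. The resulting marked link depends only on $v$ and on the products $M_1,\ldots,M_\mu$ of the marked links substituted along each cycle. Finitely many tuples give $M$, and their entries have fewer prime factors than $M$.

The contribution of a tuple is the coefficient of $[M_1]\otimes\cdots\otimes[M_\mu]$ in $\Phi_v(\mathbf N_1,\ldots,\mathbf N_\mu)$, where $\mathbf N_a$ is the copy of $\mathbf N$ in the $a$-th tensor factor. By Taylor expansion about $(R,\ldots,R)$, this is a polynomial over $\Q(R)$ in series $N_{M'}$ covered by the inductive hypothesis. So $E_M\in\Q(R)$. In the same way, the coefficient of $[M]$ in $f(\mathbf N)$ is $f'(R)N_M$ plus an element of $\Q(R)$. Hence $N_M\in\Q(R)$.

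Summing over markings, the series $C_{L'}$ counting permutations with a given nonsplit link $L'$ lies in $\Q(R)$. If $L$ has nonsplit pieces $L_1,\ldots,L_t$, then \eqref{eq:nc} shows that $b_n(L)$ is a fixed rational multiple of
$$n(n-1)\cdots(n-t+2)\,[x^n]\,C_{L_1}\cdots C_{L_t}.$$
Since $\Q(R)$ is closed under $x\,d/dx$, the series $\sum_nb_n(L)x^n$ lies in $\Q(R)$.
\end{proof}

The question in~\cite{CM1} was posed for derangements. To count only these, omit the term $x$ from $C_O$ in the last paragraph; the result is again a rational function of $R$.

\end{document}
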